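# A short proof of cut elimination for quasi-proper display calculi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frittella, Greco, Kurz, Palmigiano and Sikimić extended Belnap's cut-elimination metatheorem to display calculi whose axioms may have undisplayed principal formulas. We give a self-contained one-page proof, consisting of one lemma about cut-free derivations applied twice. We also make explicit an assumption on axioms that the original proof uses tacitly. The theorem is false if this assumption is simply dropped, and we determine exactly how far it can be weakened.

## 1. Known results and what is new

Belnap [1] gave conditions C₂–C₈ under which a display calculus has cut elimination; see also [9, 10, 11]. Dawson and Goré [2] gave a machine-checked proof, by structural induction, for the display calculus of relation algebras. Belnap's condition C₅ requires every principal formula to be a whole side of its sequent.

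Frittella et al. [4, Theorem 1] waived C₅ for axioms, in order to treat a calculus D′.EAK for dynamic epistemic logic. They called the resulting calculi *quasi-proper*. The proofs of their theorem known to me are the original one and its multi-type versions [5, Theorem 3.3] and [6, §4]. All three adapt Wansing's proof [11] and refer to it for part of the argument. Recent extensions of the metatheorem use the same principal and parametric moves [3].

These proofs use induction on the complexity and the height of a cut. The proof in [4] splits into cases according to which cut formulas are principal. It builds the history tree of a parametric cut formula, treats three kinds of leaves, and inserts new cuts. A further argument is needed because the new cuts may fail to be lower than the old one.

This paper makes two contributions.

1. **A simpler, complete proof (§3).** The only lemma says that a structure which can replace $A$ in the left introductions of $A$ can replace it in all precedent positions, and dually. The lemma concerns cut-free derivations only. No cut is moved or inserted, so there are no cut heights, no history trees, and no case split on the premises of a cut.

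2. **The exact scope of the theorem (§4).** The proof in [4] treats each leaf of the history tree separately, and so assumes that two leaves never lie in the same axiom. Condition (U) below states this assumption, and the intended axioms satisfy it. With arbitrary axioms the printed statement is false. A small change to our proof gives a necessary and sufficient condition for that case, so we cover every display calculus for which the printed statement is true.

I do not claim the underlying devices as new. Removing the principality restriction first on one premise and then on the other is Belnap's strategy. Treating a set of occurrences at once goes back to Gentzen's mix [7], and structural induction is the method of [2]. What is new is their arrangement into a single cut-free lemma that also handles undisplayed principal formulas.

## 2. Setting and statement

We use the framework of [4, §§2.2, 3.1].

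*Structures* are built from formulas by structural connectives. A *sequent* $X\vdash Y$ is a pair of structures. An *occurrence* of a formula always means an occurrence as a substructure, not inside a larger formula. Each occurrence is in *precedent* or *succedent* position. It is *displayed* if it is the whole left side (precedent) or the whole right side (succedent). If $M$ is a set of formula occurrences in a sequent $S$, then $S[X/M]$ is the result of replacing each of them by the structure $X$.

A calculus consists of the rule
$$\frac{X\vdash A\qquad A\vdash Y}{X\vdash Y}\ \text{Cut}$$
and further rules, whose instances we call *inferences*. An *axiom* is an inference without premises, or its conclusion. Each rule specifies the *parameters* of its instances and an equivalence relation on them, called *congruence*. A formula occurrence in the conclusion is *principal* if it is not a parameter.

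In a *display calculus*, some rules are reversible schematic rules called *display postulates*, and these can display any occurrence. Thus, if $o$ is a precedent occurrence of $A$ in $S$, they turn $S$ into some $A\vdash W$, carrying $o$ to the left side. Since they are schematic, the same steps read backwards turn $X\vdash W$ into $S[X/\{o\}]$, for any $X$. We call this *undoing the display*. Succedent occurrences are dual.

The conditions of [4] are as follows.

- **C₁.** Every formula in a premise of an inference is a subformula of a formula in its conclusion.
- **C₂.** Congruent parameters are occurrences of the same structure.
- **C₃.** A congruence class has at most one member in the conclusion.
- **C₄.** Congruent parameters have the same position.
- **C₅′.** In an inference with premises, every principal occurrence is displayed.
- **C₅″.** Applying a display postulate to an axiom gives an axiom.
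- **C₆, C₇.** Substituting a structure for all members of a congruence class of succedent (C₆) or precedent (C₇) formula occurrences gives an instance of the same rule.
- **C₈.** Suppose $X\vdash A$ and $A\vdash Y$ are not both axioms, and have cut-free derivations in whose last inferences the indicated occurrences of $A$ are principal. Then $X\vdash Y$ has a derivation whose cuts, if any, are on proper subformulas of $A$.
- **C₈′.** If $X\vdash A$ and $A\vdash Y$ are axioms, so is $X\vdash Y$.

We have stated only the part of C₈ that we need. As usual, the substitutions in C₆ and C₇ leave the roles of the other occurrences unchanged, since those roles are specified by the rule.

The tacit assumption of [4] is:

- **(U)** No axiom has two principal occurrences of the same formula in the same position.

Belnap's C₅ implies (U). The axioms of D′.EAK also satisfy it. They are $\bot\vdash\mathrm I$, $\mathrm I\vdash\top$, $\Phi_\alpha\vdash 1_\alpha$ and $\Gamma p\vdash\Delta p$, where $\Gamma,\Delta$ are possibly empty strings of position-preserving unary connectives. Condition (U) allows axioms with compound principal formulas, and with any number of distinct ones.

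Call a sequent **provable** if it has a cut-free derivation, and write $X\Rightarrow Y$ if $X\vdash Y$ is provable. *Cut elimination* means that every derivable sequent is provable.

**Theorem.** *Let a display calculus satisfy C₂, C₃, C₄, C₅′, C₅″, C₆, C₇, C₈ and C₈′.*

**(a)** *If (U) holds, the calculus has cut elimination.*

**(b)** *In general, it has cut elimination if and only if it satisfies the following condition, which is vacuous under (U).*

- **(U⁻)** *Let $P$ be a set of two or more principal occurrences of a formula $A$ in an axiom $T$. If they are all precedent and $X\Rightarrow A$, or all succedent and $A\Rightarrow X$, then $T[X/P]$ is provable.*

**(c)** *If it has cut elimination and satisfies C₁, it has the subformula property.*

Parts (a) and (c) are the theorem of [4], with its tacit assumption stated.

## 3. The proof

For a formula $A$, consider the cut-free derivations that end by introducing $A$ in display. Let

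- $L_A$ be the set of $W$ such that $A\vdash W$ has a cut-free derivation whose last inference has the left side principal;
- $R_A$ be the set of $V$ such that $V\vdash A$ has a cut-free derivation whose last inference has the right side principal.

**Lemma.** *Assume the hypotheses of (a).*

1. *If $X\Rightarrow W$ for all $W\in L_A$, then $A\Rightarrow Y$ implies $X\Rightarrow Y$.*
2. *If $V\Rightarrow Y$ for all $V\in R_A$, then $X\Rightarrow A$ implies $X\Rightarrow Y$.*

*Proof.* We prove (1). Part (2) is its mirror image, with C₆ in place of C₇. It suffices to show:

> (∗) If $S$ is provable, then so is $S[X/M]$, for every set $M$ of precedent occurrences of $A$ in $S$.

We use induction on a cut-free derivation of $S$. Let its last inference have premises $S_1,\dots,S_n$, where $n\ge 0$. Split $M$ into the set $N$ of its parameters and the set $P$ of its principal occurrences.

*First replace the parameters.* Let $M_i$ be the set of occurrences in $S_i$ congruent to a member of $N$. By C₂ and C₄ these are precedent occurrences of $A$, so $S_i[X/M_i]$ is provable by induction. By C₃, the congruence classes involved meet $S$ exactly in $N$. Applying C₇ to each class shows that
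$$\frac{S_1[X/M_1]\quad\cdots\quad S_n[X/M_n]}{T},\qquad\text{where } T=S[X/N],$$
is an inference. So $T$ has a cut-free derivation in whose last inference the members of $P$ are principal.

*Then replace the principal occurrence.* We must show that $T[X/P]=S[X/M]$ is provable. If $P$ is empty, we are done. Otherwise $P$ has a single member $o$, by C₅′ if $n>0$ and by (U) if $n=0$.

If $o$ is displayed, then $T$ is $A\vdash W$ with $W\in L_A$, and $X\Rightarrow W$ by hypothesis.

If not, then $T$ is an axiom by C₅′, and displaying $o$ gives an axiom $A\vdash W$ by C₅″. Its left side is either principal, so that $W\in L_A$, or a parameter, so that $X\vdash W$ is an axiom by C₃ and C₇. Either way $X\Rightarrow W$, and undoing the display proves $T[X/P]$. ∎

**Proof of (a).** We show by induction on $A$ that
$$X\Rightarrow A\ \text{ and }\ A\Rightarrow Y\quad\text{imply}\quad X\Rightarrow Y .$$
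By the induction hypothesis, provable sequents are closed under cuts on proper subformulas of $A$. They are also closed under all inferences. Hence C₈ and C₈′ give
$$V\Rightarrow W\qquad\text{for all } V\in R_A \text{ and } W\in L_A .$$
Now suppose $X\Rightarrow A$ and $A\Rightarrow Y$. Part (1) of the Lemma, with $V$ in place of $X$, gives $V\Rightarrow Y$ for every $V\in R_A$. Part (2) then gives $X\Rightarrow Y$.

Thus provable sequents are closed under every rule, including Cut, so every derivable sequent is provable. ∎

**Proof of (c).** By C₁, every formula in a cut-free derivation is a subformula of a formula in its end sequent. ∎

The argument is constructive, given the reductions supplied by C₈. It uses the display property only for principal occurrences in axioms. It also applies unchanged to well-founded derivations with infinitary rules.

## 4. Axioms that repeat a principal formula

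This section is not needed for the proof above. It settles what happens without (U).

### 4.1 The exact condition

**Proof of (b).** Assume (U⁻). Add the hypothesis $X\Rightarrow A$ to part (1) of the Lemma, and $A\Rightarrow Y$ to part (2). The proof used (U) only to exclude $|P|\ge2$. In that case $T$ is an axiom by C₅′, and (U⁻) says that $T[X/P]$ is provable. The added hypotheses hold where the Lemma is applied: $V\Rightarrow A$ for every $V\in R_A$, and $A\Rightarrow Y$ by assumption. So the proof of (a) goes through.

Conversely, assume cut elimination, and let $T,P,X$ be as in (U⁻). Starting from $T$, replace the members of $P$ one at a time: display the occurrence, cut with $X\vdash A$ (or $A\vdash X$), and undo the display. This derives $T[X/P]$, which is therefore provable. ∎

### 4.2 The assumption cannot be dropped

**Proposition.** *There is a display calculus that satisfies C₁–C₄, C₅′, C₅″, C₆–C₈ and C₈′ but does not have cut elimination.*

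*Proof.* Take a single formula $p$, a structural constant $\mathrm I$, and binary structural connectives $;$, $<$ and $>$. In $X>Y$ and $Y<X$ the position of $X$ is reversed, and all other arguments keep their position. The rules with premises are Cut, the usual display postulates
$$X\vdash Z<Y\iff X;Y\vdash Z\iff Y\vdash X>Z,$$
$$Z<Y\vdash X\iff Z\vdash X;Y\iff X>Z\vdash Y,$$
and the contraction rules
$$\frac{X;X\vdash Y}{X\vdash Y}\qquad\qquad\frac{X\vdash Y;Y}{X\vdash Y}.$$
The axioms are all sequents with exactly two occurrences of $p$, both principal. In particular, $p\vdash p$ is an axiom.

In the display postulates and contractions, all formula occurrences are parameters, with congruence given by the schematic letters. Conditions C₁–C₄, C₅′, C₆ and C₇ hold by inspection. Display postulates preserve the number of occurrences of $p$, which gives C₅″. If $X\vdash p$ and $p\vdash Y$ are axioms, then $X$ and $Y$ each contain exactly one $p$, so $X\vdash Y$ is an axiom. This gives C₈′. It also removes every principal cut, since only axioms have principal occurrences, so C₈ holds even in the unrestricted form of [4].

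Contracting the axioms $\mathrm I\vdash p;p$ and $p;p\vdash\mathrm I$ gives $\mathrm I\vdash p$ and $p\vdash\mathrm I$. A cut gives $\mathrm I\vdash\mathrm I$. But every provable sequent contains $p$: the axioms do, and display postulates and contractions preserve this. ∎

This adapts the familiar example showing that binary resolution without factoring is incomplete. Compare also the closure condition of Negri and von Plato [8].

**Remark.** The proof in [4] also takes for granted that an undisplayed principal formula of an axiom occurs there in both positions. We did not need this, and it cannot replace (U).

To see this, add to the example a position-preserving unary connective $\circ$, with the display postulate $\circ X\vdash Y\iff X\vdash\circ Y$. Call an occurrence even or odd according to the number of $\circ$'s above it. As axioms take instead $p\vdash p$ and all sequents in which $p$ occurs in both positions and has at least two even and at least two odd occurrences. All these occurrences are principal.

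The new postulate swaps even and odd, so C₅″ holds. Condition C₈′ is trivial if one premise is $p\vdash p$. Otherwise each premise contributes at least one even and two odd occurrences to the conclusion. The left premise contributes a precedent occurrence and the right premise a succedent one, so the conclusion is an axiom. The other conditions hold as before.

No display postulate or contraction applies to $p\vdash p$, so every other provable sequent has both even and odd occurrences. Yet for $Z=\circ(p;p)$, the axioms $Z\vdash p;p$ and $p;p\vdash Z$ yield $Z\vdash Z$ by contraction and Cut. All occurrences in $Z\vdash Z$ are odd, so it is not provable.
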